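\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conj}{Conj}

\title[Invariant Ptolemy varieties and their charts]{Invariant Ptolemy varieties for $\SL(n,\C)$\\ and their Ptolemy charts}
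\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goerner and Zickert constructed a triangulation independent Ptolemy variety for boundary-unipotent $\SL(2,\C)$-representations of a compact $3$-manifold. We construct one for $\SL(n,\C)$ for every $n$. It detects all irreducible boundary-unipotent representations. We then show that the ordinary Ptolemy varieties of ideal triangulations cover its Zariski dense representations, as well as its irreducible representations with regular unipotent peripheral holonomy, and that any finitely many such points lie in a common chart. Irreducibility alone does not suffice for this when $n=6$. For $n=2$ we determine the union of the charts exactly: a decoration is generic for some ideal triangulation if and only if it takes at least four values in $\C P^1$. As an application, every knot exterior has an ideal triangulation yielding all factors of the $A$-polynomial other than the abelian one. This proves a conjecture of Kalelkar, Schleimer and Segerman for knots. We show that it fails for a once-punctured torus bundle.
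\end{abstract}
\maketitle

\section{Introduction}
Garoufalidis, Thurston and Zickert~\cite{GTZ} attach to an ideal triangulation $\T$ of a compact $3$-manifold $M$ a variety $P_n(\T)$ whose points determine boundary-unipotent representations of $\pi_1(M)$ in $\SL(n,\C)$. A given triangulation need not see a given representation. For $n=2$, Goerner and Zickert~\cite[Thm.~1.1]{GZ} overcame this by embedding $P_2(\T)$ in a larger variety, which depends only on $M$ and sees every irreducible boundary-unipotent representation.

We have two goals. The first is to remove the restriction $n=2$. The second, which takes most of the work, is to find out how much of the larger variety is covered by the ordinary Ptolemy varieties as $\T$ varies.

Throughout, $M$ is a compact, connected, orientable $3$-manifold with $c\geq1$ boundary components, and $\pi=\pi_1(M)$. An \emph{ideal triangulation} has one vertex for each boundary component and no other vertices. Varieties are reduced, defined over $\C$, and not necessarily irreducible.

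\subsection{Motivation: what does an ideal triangulation see?}
Every boundary-unipotent representation becomes visible after a barycentric subdivision~\cite{GTZ}, but the new vertices raise the dimension of the variety. For $n=2$, Segerman~\cite{Segerman} and Goerner and Zickert~\cite{GZ} keep the triangulation ideal and allow degenerate tetrahedra.

Kalelkar, Schleimer and Segerman~\cite{KSS} change the ideal triangulation instead. They label the boundary components of the universal cover equivariantly, and prove that if infinitely many labels occur, then some ideal triangulation has no edge with equal labels at its ends. Hence a decorated $\PSL(2,\C)$-representation whose decoration has infinite image solves Thurston's gluing equations on some ideal triangulation. They note that four labels are necessary. They also conjecture~\cite[\S1]{KSS} that every one-cusped hyperbolic manifold has an ideal triangulation yielding all factors of the $A$-polynomial.

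For $n>2$, non-degeneracy is a condition on triples and quadruples of flags, and even for pairs it is stronger than being distinct. The theorem of~\cite{KSS} therefore does not apply.

\subsection{Decorated representations}
Let $G=\SL(n,\C)$, let $B$ be the subgroup of upper triangular matrices, and let $N\subset B$ consist of the unipotent ones. Let $I$ be the set of \emph{ideal points}, i.e.~boundary components of the universal cover $\widetilde M$. A \emph{$B$-decoration}, respectively \emph{$N$-decoration}, of $\rho\colon\pi\to G$ is a $\rho$-equivariant map $D$ from $I$ to $G/B$, respectively $G/N$. A representation is boundary-unipotent exactly when it has an $N$-decoration. We also use $B$-decorations for representations in $\PGL(n,\C)$.

A decoration assigns to each $x\in I$ a flag $F_x^1\subset\dots\subset F_x^n=\C^n$. Four flags are in \emph{general position} if
\begin{equation}\label{eq:GenPos}
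F_0^{t_0}\oplus F_1^{t_1}\oplus F_2^{t_2}\oplus F_3^{t_3}=\C^n\qquad\text{whenever }t_i\geq0,\quad t_0+t_1+t_2+t_3=n.
\end{equation}
A decoration is \emph{generic} for $\T$ if the flags of each tetrahedron are in general position. We call it \emph{totally degenerate} if those intersections $F_x^j\cap F_y^{n+1-j}$ that are lines ($x,y\in I$, $1\leq j\leq n$) fail to span $\C^n$. For $n=2$ this says that all the flags agree, which is the definition in~\cite{GZ}.

\subsection{Statement of results}

\begin{theorem}\label{thm:Invariant}
Let $n\geq2$. The variety of $N$-decorated representations that are not totally degenerate has a geometric quotient $\overline P_n(M)$ by $G$, and is a Zariski locally trivial $G$-bundle over it. The quotient is quasi-affine, and each ideal triangulation $\T$ gives explicit coordinates and equations for it. Every $P_n(\T)$ is a Zariski open subset of $\overline P_n(M)$, and the image of
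\begin{equation}
\overline P_n(M)\to\{\text{boundary-unipotent }\pi\to\SL(n,\C)\}\big/\Conj
\end{equation}
contains all irreducible representations.
\end{theorem}

For $n=2$ this is the variety of~\cite{GZ}. We refer to the open subsets $P_n(\T)$ as \emph{Ptolemy charts}.

\begin{definition}
A decoration is \emph{homogeneous} if the Zariski closure of $\{F_{\gamma x}\mid\gamma\in\pi\}$ in $G/B$ is irreducible and independent of $x\in I$.
\end{definition}
This is automatic if $\rho$ has Zariski dense image. It is also automatic if $c=1$ and the Zariski closure of the image is connected. For homogeneous decorations, the only obstruction to genericity is the obvious one.

\begin{theorem}\label{thm:Homogeneous}
Consider finitely many representations of $\pi$ in groups $\SL(n,\C)$ or $\PGL(n,\C)$, each with a homogeneous $B$-decoration. There is an ideal triangulation for which all of them are generic if and only if each decoration has four flags in general position.
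\end{theorem}

Call a boundary-unipotent representation \emph{boundary-regular} if the image of each peripheral subgroup contains a regular unipotent, i.e.~one with a single Jordan block. For $n=2$ these are the boundary-nondegenerate representations of~\cite{GZ}. Let $\Omega\subset\overline P_n(M)$ be the set of points whose representation is either Zariski dense, or irreducible and boundary-regular.

\begin{theorem}\label{thm:Cover}
Every finite subset of $\Omega$ lies in a single Ptolemy chart. In particular, some chart is dense in every component of $\overline P_n(M)$ that meets $\Omega$. If $Z\subset\Omega$ is invariant under the diagonal action (Section~\ref{sec:Review}) and its closure has dimension $d+c(n-1)$, then $d+1$ charts cover $Z$.
\end{theorem}

For $n=2$ we need no hypothesis at all.

\begin{theorem}\label{thm:Four}
A $B$-decorated representation in $\SL(2,\C)$ or $\PSL(2,\C)$ is generic for some ideal triangulation if and only if the decoration takes at least four values in $\C P^1$. There are finitely many ideal triangulations of $M$ whose ordinary Ptolemy varieties together detect every irreducible boundary-unipotent $\SL(2,\C)$-representation.
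\end{theorem}

The meaning of the word ``yields'' in the next result is made precise in Section~\ref{sec:Apoly}.

\begin{theorem}\label{thm:Apoly}
Suppose that $\partial M$ is a torus.
\begin{enumerate}[label=(\roman*)]
\item There is an ideal triangulation $\T$ that yields every factor of the $A$-polynomial yielded by any ideal triangulation of $M$.
\item If $H_1(\partial M;\Z/2\Z)\to H_1(M;\Z/2\Z)$ is onto, $\T$ yields every factor that comes from a component containing an irreducible representation. For a knot exterior in $S^3$, it thus yields all factors except possibly $l-1$.
\item There is a hyperbolic once-punctured torus bundle whose $A$-polynomial has a factor, coming from irreducible representations, that no ideal triangulation yields.
\end{enumerate}
\end{theorem}
The factor in (iii) comes from a curve of dihedral characters. The proof of (i) shows that the conjecture of~\cite{KSS} becomes true for all $M$ once reducible and dihedral components are discarded.

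\begin{remark}
The examples in Section~\ref{sec:Examples} rule out three strengthenings of Theorem~\ref{thm:Cover}. One cannot enlarge $\Omega$ to all irreducible representations, even if $\partial M$ is a torus. A single triangulation need not detect all Zariski dense representations. The number $d+1$ cannot be lowered for any $d$. For $n>2$ we do not give a criterion for a non-homogeneous decoration to lie in a chart.
\end{remark}

\subsection{The construction - an overview}
Theorem~\ref{thm:Invariant} follows from an elementary slice argument. For the other results we start with a triangulation that has non-ideal vertices, and give each of these the flag of some ideal point. We then merge the vertex with that ideal point along a thin tube. This plan is due to~\cite{KSS}, where the tubes are called snakes.

In higher rank there are two further difficulties. First, two flags carried by tubes need not be in general position, so the tubes must be kept from touching each other or themselves. This is done in Section~\ref{sec:Removing}. Second, a tube must be in general position with everything it passes, but its route depends on the flags being chosen. In Section~\ref{sec:Generic} we break this circle by building, in advance, so many parallel routes that \emph{every} flag can use one of them.

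\section{Ptolemy coordinates and decorations}\label{sec:Review}
We recall what we need from~\cite{GTZ,GGZ}. A coset $gN$ is determined by the multivectors $\omega^j=ge_1\wedge\dots\wedge ge_j$, and these embed $G/N$ as a locally closed subset of $\bigoplus_j\Lambda^j\C^n$. We write $\omega_x^j$ for the multivectors of $D(x)$, and $\det$ for the standard isomorphism $\Lambda^n\C^n\cong\C$. The \emph{Ptolemy coordinates} of a tetrahedron with vertices $x_0,\dots,x_3$ are the numbers
\begin{equation}
\det\big(\omega_{x_0}^{t_0}\wedge\omega_{x_1}^{t_1}\wedge\omega_{x_2}^{t_2}\wedge\omega_{x_3}^{t_3}\big),\qquad t_0+t_1+t_2+t_3=n.
\end{equation}
They are all nonzero exactly when~\eqref{eq:GenPos} holds.

\begin{theorem}[{\cite{GTZ}, \cite[Thm.~1.3]{GGZ}}]\label{thm:GTZ}
The Ptolemy coordinates give a bijection from the $G$-orbits of $N$-decorated representations that are generic for $\T$ onto $P_n(\T)$. A representative of the orbit is recovered by multiplying the matrices of the natural cocycle, whose entries are regular functions on $P_n(\T)$.
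\end{theorem}

Likewise, the orbits of generically $B$-decorated $\PGL(n,\C)$-representations correspond to solutions of the gluing equations~\cite[Thm.~1.3]{GGZ}, which for $n=2$ are Thurston's.

Given a diagonal matrix in $G$ for each component of $\partial M$, we may multiply each coset $D(x)$ on the right by the corresponding matrix. This is the \emph{diagonal action}, by a torus of dimension $c(n-1)$. It does not change the flags. By Schur's lemma, the $G$-orbit of an irreducible decorated representation has finite stabilizer under it.

\section{The invariant Ptolemy variety}\label{sec:Invariant}
Fix an ideal triangulation $\T$ and a fundamental polyhedron made of its tetrahedra. Let $S\subset I$ be the vertex set of the polyhedron. Let $\Sigma\subset\pi$ consist of the face pairings, their inverses and $1$. Recording $\rho(\sigma)$ for $\sigma\in\Sigma$ and $\omega_z^j$ for $z\in S$ identifies the set $X$ of $N$-decorated representations with a locally closed subset of an affine space $\mathbb E$. The conditions are that the matrices lie in $G$ and satisfy the relations of $\pi$, that $D(z)\in G/N$, and that $\rho(\gamma)D(z)=D(z')$ when $\gamma z=z'$. Every $\rho(\gamma)$ and every $D(x)$ is regular on $X$, so the variety $X$ does not depend on these choices. Let $X^\circ\subset X$ be the subset where $D$ is not totally degenerate.

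\subsection{Frames}
For $x,y\in I$ and $\omega_x^j=v_1\wedge\dots\wedge v_j$, put
\begin{equation}
u_j(x,y)=\sum_{i=1}^j(-1)^i\det\big(v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_j\wedge\omega_y^{n+1-j}\big)\,v_i .
\end{equation}
This vector is $G$-equivariant and bilinear in $\omega_x^j$ and $\omega_y^{n+1-j}$. It spans $F_x^j\cap F_y^{n+1-j}$ if that space is a line, and vanishes otherwise.

\begin{lemma}\label{lemma:NotDegenerate}
If $\rho$ is irreducible, or if $D$ is generic for some ideal triangulation, then $(\rho,D)\in X^\circ$.
\end{lemma}
\begin{proof}
The span of the $u_j(x,y)$ is $\rho$-invariant and contains $u_1(x,y)=-\omega_x^1\neq0$. This settles the first case. In the second case the flags at the ends $x,y$ of an edge are transverse, so $u_1(x,y),\dots,u_n(x,y)$ is a basis.
\end{proof}

\begin{lemma}\label{lemma:Finite}
Let $I_0=\Sigma^{2^n}S$. At each point of $X^\circ$ the vectors $u_j(x,y)$ with $x,y\in I_0$ span $\C^n$.
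\end{lemma}
\begin{proof}
Let $W_k\subset\Lambda^j\C^n$ be the span of the $\omega_x^j$ with $x\in\Sigma^kS$. Then $W_{k+1}=\sum_{\sigma\in\Sigma}\rho(\sigma)W_k\supset W_k$, so the sequence is constant after its first repetition. Since $\dim\Lambda^j\C^n<2^n$, the space $W_{2^n}$ contains every $\omega_x^j$. Now use bilinearity.
\end{proof}

\begin{definition}
A \emph{frame} $\tau$ is an $n$-tuple of triples $(j,x,y)$ with $1\leq j\leq n$ and $x,y\in I_0$. Let $u_1^\tau,\dots,u_n^\tau$ be the corresponding vectors. The \emph{extended Ptolemy coordinates} are the functions
\begin{equation}\label{eq:Extended}
c_\tau=\det(u_1^\tau\wedge\dots\wedge u_n^\tau),\qquad
\det\Big(\omega_z^j\wedge\bigwedge_{i\in J}u_i^\tau\Big),\qquad
\det\Big(\rho(\sigma)u_k^\tau\wedge\bigwedge_{i\neq h}u_i^\tau\Big),
\end{equation}
where $\tau$ is a frame, $z\in S$, $|J|=n-j$, $\sigma\in\Sigma$ and $1\leq h,k\leq n$. They define a $G$-invariant morphism $\Phi$ from $X$ to an affine space $\mathbb A$. We put $\overline P_n(\T)=\Phi(X^\circ)$.
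\end{definition}
Since $\rho(\sigma)u_j(x,y)=u_j(\sigma x,\sigma y)$, all these coordinates are polynomials in the decoration.

\subsection{Equations}
Let $X_\tau\subset X$ be the open set where $c_\tau\neq0$. By Lemma~\ref{lemma:Finite}, $X^\circ$ is the union of the $X_\tau$. The matrix with columns $u_1^\tau/c_\tau,u_2^\tau,\dots,u_n^\tau$ defines an equivariant morphism $X_\tau\to G$. If $X_\tau^1$ is its fiber over the identity, then
\begin{equation}\label{eq:Slice}
X_\tau\cong G\times X_\tau^1.
\end{equation}
On $X_\tau^1$ we have $u_1^\tau=c_\tau e_1$ and $u_i^\tau=e_i$ for $i>1$. Hence each entry of each $\omega_z^j$ and each $\rho(\sigma)$ equals one of the functions~\eqref{eq:Extended}, up to a sign and a power of $c_\tau$. These formulas define a morphism $\psi_\tau$ from $\{c_\tau\neq0\}\subset\mathbb A$ to $\mathbb E$ such that $\psi_\tau\circ\Phi$ is the identity on $X_\tau^1$.

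\begin{proposition}\label{prop:Quotient}
The set $\overline P_n(\T)$ is locally closed in $\mathbb A$, and $\Phi\colon X^\circ\to\overline P_n(\T)$ is a Zariski locally trivial principal $G$-bundle.
\end{proposition}
\begin{proof}
By~\eqref{eq:Slice} and the definition of $\psi_\tau$,
\begin{equation}\label{eq:Equations}
\overline P_n(\T)\cap\{c_\tau\neq0\}=\Phi(X^1_\tau)=\big\{p\mid c_\tau(p)\neq0,\ \psi_\tau(p)\in X_\tau^1,\ \Phi(\psi_\tau(p))=p\big\}.
\end{equation}
This set is locally closed, and $\Phi$ maps $X_\tau^1$ isomorphically onto it with inverse $\psi_\tau$. Its preimage is $X_\tau$, where $\Phi$ is the projection in~\eqref{eq:Slice}. The open sets $\{c_\tau\neq0\}$ cover $\overline P_n(\T)$, so the result follows.
\end{proof}

\section{Removing non-ideal vertices}\label{sec:Removing}
Let $\widehat M$ be obtained from $M$ by coning off each boundary component. Let $K$ be a simplicial PL triangulation of $\widehat M$ having the cone points among its vertices. These vertices are \emph{ideal}, and the others are \emph{material}. A \emph{face} is a $2$-simplex. The lift $\widetilde K$ of $K$ has $I$ as its set of ideal vertices, and $\pi$ acts freely on all its other simplices.

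Fix a $\pi$-set $\cL$ of \emph{labels} and an equivariant map $L\colon I\to\cL$. Fix also a subset of $\cL^4$, invariant under $\pi$ and under permutations, whose elements we call \emph{admissible}. A \emph{labeling} of $K$ is an equivariant extension of $L$ to all vertices of $\widetilde K$. A labeling, or an ideal triangulation, is \emph{admissible} if the four labels of each lifted tetrahedron are admissible.

\begin{definition}
Let $y\in\cL$. A face of $\widetilde K$ is \emph{$y$-good} if $y$ and its three labels form an admissible quadruple. A tetrahedron is \emph{$y$-good} if its four faces are. Let $v\neq w$ be vertices with label $y$. A \emph{corridor} from $v$ to $w$ is a sequence $f_1,\dots,f_k$ of $y$-good faces such that $f_1$ lies in the link of $v$, $f_k$ lies in the link of $w$, and $f_i$, $f_{i+1}$ are distinct faces of a common tetrahedron.
\end{definition}

\begin{proposition}\label{prop:Tubes}
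Suppose that $K$ has an admissible labeling in which each material vertex of $\widetilde K$ is joined to an ideal vertex by a chain of corridors. Then $M$ has an admissible ideal triangulation.
\end{proposition}

We use the duality between ideal triangulations and special spines~\cite[\S1.1]{Matveev}. A simple polyhedron in the interior of $M$ is a special spine if its $1$-strata are open intervals, its $2$-strata are open disks, and its complement is a collar $\partial M\times[0,1)$. It is then dual to an ideal triangulation, which has one tetrahedron for each true vertex.

\begin{proof}
Let $Q\subset M$ be the $2$-skeleton of the cell decomposition dual to $K$. Its vertices, edges and $2$-cells are dual to the tetrahedra, faces and edges of $K$. The components of $M\setminus Q$, called \emph{regions}, are a ball for each material vertex and a collar for each ideal vertex. Three $2$-cells meet along each edge of $Q$. We call them its \emph{wings}.

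\emph{Step 1: A forest.} Let the \emph{height} of a vertex be the least number of corridors in a chain joining it to an ideal vertex. This is $\pi$-invariant. Choose one vertex $v$ in each orbit of material vertices, and a corridor from $v$ to a vertex $w$ of smaller height. The pairs $(v,w)$ project to the edges of a forest on the vertex set of $K$. Each tree of this forest contains exactly one ideal vertex.

\emph{Step 2: Disjoint arcs.} By a \emph{system} we mean a finite family of disjoint embedded PL arcs in $Q$ with the following properties. The arcs miss the vertices, end on edges, and meet the edges in finitely many points. At each such point other than an endpoint, they pass from one wing to a different wing.

Suppose that two arcs of a system have endpoints $p$ and $p'$ on the same edge $e$. We claim that they can be joined near $e$ so that the result is again a system. Finitely many points of the system lie on $e$ between $p$ and $p'$, and at each of them some wing is unused. Pass each such point by a \emph{hop}, i.e.~a small arc in an unused wing with both ends on $e$. The remaining segments of $[p,p']$ do not meet the system in their interiors, so we can follow each of them by a hop lying close to $e$ in any wing we please. Choose a wing different from the two used just before and just after the hop. This proves the claim. By subdividing a segment, we can also arrange that the hops use all three wings of $e$. (This is the familiar reason why every graph embeds in a book with three pages.)

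Now let $f_1,\dots,f_k$ be one of the chosen corridors, from $v$ to $w$. Let $f_0$ be another face of the tetrahedron spanned by $v$ and $f_1$, and let $f_{k+1}$ be another face of the one spanned by $w$ and $f_k$. For $0\leq i\leq k$, the edges of $Q$ dual to the images of $f_i$ and $f_{i+1}$ meet at a corner of a $2$-cell. Draw a small arc across this corner. We do this for all the chosen corridors, using disjoint parallel arcs when a corner occurs repeatedly. Then we use the claim to join consecutive corner arcs along the edges dual to $f_1,\dots,f_k$.

The result is a system with one arc $\alpha$ for each chosen corridor. A lift of $\alpha$ starts on the edge dual to $f_0$, ends on the edge dual to $f_{k+1}$, and in between meets only edges dual to $f_1,\dots,f_k$. At its initial point the two unused wings enclose the region of $v$. At its final point they enclose the region of $w$.

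\emph{Step 3: Tubes.} Let $V_\alpha$ be small disjoint regular neighborhoods of the arcs in $(M,Q)$. Each $V_\alpha$ is a ball. It meets $Q$ in a band along $\alpha$, together with a half-disk in each unused wing at each point where $\alpha$ meets an edge. The graph $Q\cap\partial V_\alpha$ therefore has the following form. At each end of $\alpha$, two semicircles bound a bigon, which we call a \emph{cap}. One cap lies in the region of $v$ and the other in the region of $w$. The two sides of the band cut the annulus between the caps into two \emph{strips}. Each interior point of $\alpha$ on an edge of $Q$ contributes a semicircle, or \emph{rung}, running across one of the strips.

Each strip has a rung. Otherwise it would lie in one region, and that region would be adjacent to every $2$-cell visited by $\alpha$. But $\alpha$ visits all three wings of some edge. These have no adjacent region in common, because $K$ is simplicial. Thus the rungs cut the strips into rectangles, and the four rectangles next to the caps are distinct.

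Define
\begin{equation}
Q'=\Big(Q\setminus\bigcup_\alpha\operatorname{int}V_\alpha\Big)\cup\bigcup_\alpha\big(\partial V_\alpha\setminus\text{the two open caps}\big).
\end{equation}
Before the caps are deleted we have a simple polyhedron. Deleting a cap makes its two sides nonsingular and turns its two corners into ordinary points of triple lines. So $Q'$ is simple, and its true vertices are the vertices of $Q$ and the ends of the rungs.

The tubes cut the $2$-cells of $Q$ into disks. Each $2$-stratum of $Q'$ is either a rectangle, or one of these disks with some rectangles next to caps attached, each along a single side. Hence it is a disk. Each $1$-stratum is a rung, a piece of a side of a band between ends of rungs, or a piece of an edge of $Q$. In the last case it may be prolonged past a cap along a side of the band, as far as the first rung. Hence it is an interval.

Removing the tubes from a region only dents it along its frontier, and does not change its homeomorphism type. The complement of $Q'$ is obtained by joining the dented regions with the $1$-handles $V_\alpha$. These are attached in the pattern of the forest of Step~1. So each component is one collar with balls attached in a tree-like fashion, and is again a collar. Thus $Q'$ is a special spine of $M$.

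\emph{Step 4: Labels.} In $\widetilde M$, label each lifted tube by the common label of the two regions it joins. All old regions and tubes making up the new collar of $x\in I$ then have label $L(x)$. At an old vertex, the four labels are those of a tetrahedron of $\widetilde K$. At the end of a rung, they are the label $y$ of the tube and the three labels of a $y$-good face. In both cases they are admissible, so the ideal triangulation dual to $Q'$ is admissible.
\end{proof}

\section{Generic triangulations}\label{sec:Generic}
The main result of this section uses nothing specific to flags.

\begin{theorem}\label{thm:General}
For $s=1,\dots,r$, let $Y_s$ be an irreducible variety on which $\pi$ acts by automorphisms. Let $D_s\colon I\to Y_s$ be an equivariant map under which each $\pi$-orbit has dense image. Let $U_s\subset Y_s^4$ be a non-empty open set, invariant under $\pi$ and under permutations. Then $M$ has an ideal triangulation such that, for every $s$, the map $D_s$ takes the vertices of each lifted tetrahedron to a point of $U_s$.
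\end{theorem}

The projection of $U_s$ to $Y_s$ is open and invariant. It meets the image of each orbit, and hence contains $D_s(I)$. Replacing $Y_s$ by this projection, we may assume that
\begin{equation}\label{eq:Fiber}
\{(y_1,y_2,y_3)\mid(y,y_1,y_2,y_3)\in U_s\}\ \text{ is open and non-empty for every }y\in Y_s.
\end{equation}
We take $\cL=I$ and $L=\mathrm{id}$, and call a quadruple admissible if each $D_s$ maps it into $U_s$. We shall verify the hypothesis of Proposition~\ref{prop:Tubes}. Put $d_s=\dim Y_s$ and $q=2+\sum_sd_s$. Let $\Sigma$ be a finite generating set of $\pi$ containing $1$.

\subsection{A triangulation with many routes}
A set of tetrahedra is \emph{connected} if any two of its members are joined by a sequence of members in which consecutive ones share a face.

\begin{lemma}\label{lemma:Network}
There is a triangulation $K$ whose ideal vertices have disjoint closed stars, and there are finite connected sets $\cA_1,\dots,\cA_q$, $\cB_1,\dots,\cB_q$ of tetrahedra of $\widetilde K$, with the following properties.
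\begin{enumerate}[label=(\roman*)]
\item The images in $K$ of the $\cA_i$ contain no ideal vertex, and no two of these images share a vertex. The same holds for the $\cB_j$.
\item For all $i,j$ and all $\sigma\in\Sigma$, the sets $\cA_i$ and $\sigma\cB_j$ share a tetrahedron.
\item For each vertex $v$ of $\widetilde K$ there is a finite connected set $\cC_v$ of tetrahedra which contains a translate of some $\cA_i$, and has a face in the link of $v$. It has no vertex in the orbit of $v$. If $v$ is ideal, it has no ideal vertex at all.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose points $p_{ij\sigma}$ in the interior of $\widetilde M$ with distinct images in $M$. Choose interior PL paths $a_i$ through all the $p_{ij\sigma}$ with first index $i$, and $b_j$ through all the $\sigma^{-1}p_{ij\sigma}$ with second index $j$. By general position in dimension three, we may assume that the images in $M$ of the $a_i$ are pairwise disjoint, and likewise for the $b_j$. Let $\cA_i$ and $\cB_j$ consist of the tetrahedra meeting $a_i$ and $b_j$. These sets are finite and connected, and (ii) holds since $p_{ij\sigma}\in a_i\cap\sigma b_j$. If $K$ is fine enough, then (i) holds and the closed stars of the ideal vertices are disjoint.

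For (iii), let $W\subset\widehat M$ be the closed star of the image of $v$ if $v$ is material. If $v$ is ideal, let $W$ be the union of the closed stars of all ideal vertices. Remove $W$ and all ideal vertices from $\widehat M$. What remains is an open $3$-manifold. It is connected, because the frontier of each removed star, minus ideal vertices, is a connected two-sided surface. By (i) and $q\geq2$, some $\cA_i$ has no vertex in the orbit of $v$.

Take a face in the link of $v$, and the tetrahedron on the side of this face away from $v$. In the open manifold, join the interior of its image to the interior of the image of a tetrahedron of $\cA_i$ by a path in general position. Lift this path, starting in the chosen tetrahedron. Let $\cC_v$ consist of the tetrahedra that the lift meets, together with the translate of $\cA_i$ in which it ends.
\end{proof}

We choose $\cC_v$ for one vertex in each orbit, and use a translate of it for every other vertex.

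\subsection{Choosing the labels}
Let $v_1,\dots,v_m$ represent the orbits of material vertices. A labeling of $K$ is the same as a point of $I^m$. Similarly, a point of $Y_s^m$ determines an equivariant extension of $D_s$ to all vertices of $\widetilde K$. Given such an extension, call a face \emph{bad} for $y\in Y_s$ if $y$ and the values at its three vertices do not form a point of $U_s$.

\begin{lemma}\label{lemma:Open}
There is a non-empty open set $O_s\subset Y_s^m$ on which the following hold.
\begin{enumerate}[label=(\alph*)]
\item The values at the vertices of each tetrahedron form a point of $U_s$.
\item For each vertex $v$, no face of $\cC_v$ is bad for the value at $v$.
\item For \emph{every} $y\in Y_s$, at most $d_s$ of the $\cA_i$, and at most $d_s$ of the $\cB_j$, have a face that is bad for $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to the action of $\pi$, (a) and (b) consist of finitely many conditions. Each concerns four vertices in distinct orbits, of which at most one is ideal. By~\eqref{eq:Fiber}, each holds on a non-empty open set.

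For (c), choose one face from each of $d_s+1$ distinct sets $\cA_i$. Let $Z\subset Y_s\times Y_s^m$ be the closed set where all the chosen faces are bad for the first coordinate. By Lemma~\ref{lemma:Network}(i), the $3(d_s+1)$ vertices involved are material and lie in distinct orbits, so their values vary independently. By~\eqref{eq:Fiber}, each fiber of $Z\to Y_s$ has codimension at least $d_s+1$ in $Y_s^m$. Therefore
\begin{equation}
\dim Z\leq d_s+md_s-(d_s+1)<md_s,
\end{equation}
and the projection of $Z$ to $Y_s^m$ is not dense. There are finitely many choices of faces, and the $\cB_j$ are treated in the same way. Since $Y_s^m$ is irreducible, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:Simultaneous}
Some point of $I^m$ is mapped into $O_s$ by $D_s$ for every $s$.
\end{lemma}
\begin{proof}
Let $Z$ be the closure of the image of one orbit $\pi x\subset I$ in $\prod_sY_s$. Each irreducible component of $Z$ contains a point of this image that lies on no other component. Hence $\pi$ permutes the components transitively. For each $s$, some component dominates $Y_s$, and so all of them do. Fix a component $Z_0$. The preimages of the $O_s$ in the irreducible variety $Z_0^m$ are open and non-empty, so their intersection is too. The points coming from $(\pi x)^m$ are dense in $Z_0^m$, so one of them lies in this intersection.
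\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Use the labeling given by Lemma~\ref{lemma:Simultaneous}. It is admissible by (a).

Let $y\in I$. Call a set $\gamma\cA_i$ or $\gamma\cB_j$ \emph{clear} if all its tetrahedra are $y$-good, and let $\cH_y$ be the union of the clear sets. Apply (c) to the points $D_s(\gamma^{-1}y)$. Since $q>\sum_sd_s$, for every $\gamma\in\pi$ at least one $\gamma\cA_i$ and at least one $\gamma\cB_j$ is clear. By Lemma~\ref{lemma:Network}(ii), each $\gamma\cA_i$ shares a tetrahedron with each $\gamma\sigma\cB_j$. Taking $\sigma=1$ shows that the clear sets with a given $\gamma$ have connected union. As $\Sigma$ generates $\pi$, it follows that $\cH_y$ is connected.

Now let $v$ be a material vertex with label $y$. The ideal vertex $y$ also has label $y$. By (b), all tetrahedra of $\cC_v$ and $\cC_y$ are $y$-good, so each of these two sets contains a clear set. Hence $\cC_v\cup\cH_y\cup\cC_y$ is a connected set of $y$-good tetrahedra. It has a face in the link of $v$ and a face in the link of $y$, so its faces contain a corridor from $v$ to $y$. Proposition~\ref{prop:Tubes} completes the proof.
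\end{proof}

\subsection{Boundary-regular representations}

\begin{lemma}\label{lemma:Regular}
The decoration of a point of $\Omega$ is homogeneous and has four flags in general position.
\end{lemma}
\begin{proof}
General position is an open condition. So it suffices to show that all orbits of flags have the same irreducible closure $Y$, and that $Y$ contains four flags in general position. If $\rho$ is Zariski dense, then $Y=G/B$.

Suppose that $\rho$ is irreducible and boundary-regular. The Zariski closure $H$ of its image is reductive, and its identity component $H^0$ contains a regular unipotent $u$ of $G$. Each Borel subgroup of $H^0$ fixes a flag, and it fixes only one since it contains a conjugate of $u$. The set $Y$ of these flags is $H$-invariant and is a single closed $H^0$-orbit, hence irreducible. Every unipotent element of $H$ lies in a Borel subgroup of $H^0$. Thus $Y$ contains the flag fixed by any regular unipotent in $H$, and in particular every $F_x$. The closure of the $\pi$-orbit of $F_x$ is $H$-invariant, so it equals $Y$.

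By the Jacobson--Morozov theorem, $u$ is the image of a unipotent element under a homomorphism $\SL(2,\C)\to H^0$. As $u$ has one Jordan block, this makes $\C^n$ the dual of the space of binary forms of degree $n-1$. For $p\in\C P^1$, the non-trivial unipotents fixing $p$ fix a flag $F_p\in Y$. The annihilator of $F_p^t$ consists of the forms vanishing to order at least $t$ at $p$. A nonzero form of degree $n-1$ cannot have $n$ zeros, so~\eqref{eq:GenPos} holds for any four distinct points $p$.
\end{proof}

\section{Finitely many labels}\label{sec:Four}
The following theorem is due to~\cite{KSS} when the image of $L$ is infinite. Our proof covers both cases.

\begin{theorem}\label{thm:Labels}
Let $L\colon I\to\cL$ be an equivariant map. Then $M$ has an ideal triangulation in which no lifted edge has equal labels at its ends if and only if $L$ takes at least four values.
\end{theorem}

A coloring of the vertices of a complex is \emph{proper} if adjacent vertices have different colors. The next lemma is known (see~\cite{Izmestiev}). We include a proof of the form that we need.

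\begin{lemma}\label{lemma:Coloring}
Let $0\leq k\leq3$, and fix a set of at least $k+1$ colors. Every properly colored triangulated $(k-1)$-sphere $\Gamma$ bounds a properly colored triangulated $k$-ball in which $\Gamma$ is a full subcomplex.
\end{lemma}
\begin{proof}
For $k=0$, take a point. For $k>0$, choose a color $y$ and cone $\Gamma$ from a new vertex $o$ of color $y$. Let $v\in\Gamma$ have color $y$. Its link $\Gamma_v$ in $\Gamma$ does not use $y$. By induction, $\Gamma_v$ is full in a $(k-1)$-ball $E_v$ that it bounds, properly colored without $y$. Replace the ball $[o,v]*\Gamma_v$ by the suspension of $E_v$ with poles $o$ and $v$, which has the same boundary. No two such vertices $v$ are adjacent, so these balls have disjoint interiors. The result is properly colored, and each simplex outside $\Gamma$ has an interior vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Labels}]
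A single tetrahedron requires four labels. For the converse, replace $\cL$ by $L(I)$, and call a quadruple admissible if its entries are distinct.

Start with a triangulation of $\widehat M$ in which no edge joins two ideal vertices, and with any labeling. Apply Lemma~\ref{lemma:Coloring} to one lift of each edge, then of each face, and then of each tetrahedron, extending equivariantly each time. This gives a triangulation $K$ with an admissible labeling. Fullness ensures that $K$ is simplicial.

Let $v$ be a material vertex of $\widetilde K$ with label $y$, and let $w$ be an ideal vertex with label $y$. Choose tetrahedra $\Delta_0\ni v,\Delta_1,\dots,\Delta_k\ni w$, each meeting the next in a face. Each of them has at most one vertex labeled $y$, and a face is $y$-good exactly when it has none. Suppose that $\Delta_i$ and $\Delta_j$, with $i<j$, have vertices $v'$ and $v''$ labeled $y$, and that no tetrahedron strictly between them has such a vertex. If $v'\neq v''$, the faces $\Delta_i\cap\Delta_{i+1},\dots,\Delta_{j-1}\cap\Delta_j$ have no vertex labeled $y$. After immediate repetitions are deleted, they form a corridor from $v'$ to $v''$. Hence a chain of corridors joins $v$ to $w$, and Proposition~\ref{prop:Tubes} applies.
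\end{proof}

\section{The $A$-polynomial}\label{sec:Apoly}
Suppose that $\partial M$ is a torus, with generators $\mu$ and $\lambda$ fixing $x_0\in I$. Let $R$ be the variety of $B$-decorated $\SL(2,\C)$-representations. The eigenvalues of $\mu$ and $\lambda$ on the line $F^1_{x_0}$ give a morphism $(m,l)\colon R\to(\C^*)^2$, whose image has dimension at most one. The \emph{factors of the $A$-polynomial} are the curves that occur as closures of images of irreducible components of $R$; see~\cite{CCGLS}.

\begin{definition}
An ideal triangulation $\T$ \emph{yields} a factor $C$ if infinitely many points of $C$ come from decorated representations that are generic for $\T$.
\end{definition}
These are the factors obtained from the enhanced Ptolemy variety of $\T$~\cite{Zickert}. They are also seen by the gluing equations of $\T$, in the variables $m^2$ and $l^2$.

Call a component of $R$ \emph{large} if its image is one-dimensional and it contains a decoration taking at least three values.

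\begin{proposition}\label{prop:Large}
A factor yielded by some ideal triangulation comes from a large component. There is an ideal triangulation that yields the factors of all large components.
\end{proposition}
\begin{proof}
The first statement holds because $R$ has finitely many components and a generic decoration takes at least four values.

Taking at least three values is an open condition, and there are only countably many pairs of roots of unity. So each large component has a point at which the decoration takes at least three values and one of $m,l$ is not a root of unity. The corresponding peripheral element has two fixed points in $\C P^1$, and all its other orbits are infinite. The decoration therefore takes infinitely many values. Since $I$ is a single orbit, Theorem~\ref{thm:General} applies to these finitely many points, with $Y_s=\C P^1$ and $U_s$ the set of quadruples of distinct points. For the resulting triangulation, the generic locus is open and non-empty in each large component, so its image is dense in the corresponding curve.
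\end{proof}

\section{Summary of the proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:Invariant}]
By Proposition~\ref{prop:Quotient}, $\overline P_n(\T)$ is a quasi-affine geometric quotient of $X^\circ$, with equations~\eqref{eq:Equations}. Geometric quotients are unique, so it is independent of $\T$, and we denote it by $\overline P_n(M)$. By Lemma~\ref{lemma:NotDegenerate} it detects every irreducible boundary-unipotent representation. By the same lemma, the decorations that are generic for a given ideal triangulation form an invariant open subset of $X^\circ$. Its image in $\overline P_n(M)$ is open. By Theorem~\ref{thm:GTZ}, the Ptolemy coordinates map this image bijectively to the Ptolemy variety, and the inverse is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Homogeneous}]
Necessity is clear. For sufficiency, apply Theorem~\ref{thm:General}. Let $Y_s$ be the closure of the set of flags of the $s$th decoration, and let $U_s\subset Y_s^4$ be defined by~\eqref{eq:GenPos}.
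\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cover}]
The first statement follows from Theorem~\ref{thm:Homogeneous} and Lemma~\ref{lemma:Regular}. The second follows by choosing a point of $\Omega$ in each component that meets it. For the third, choose a chart containing a point of $Z$ from each component of $\overline Z$. The part of $Z$ outside this chart is invariant, and its closure has smaller dimension. After $d+1$ such steps the dimension is less than $c(n-1)$. The diagonal action on $\Omega$ has finite stabilizers, so nothing is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Four}]
The first statement is Theorem~\ref{thm:Labels} with $\cL=\C P^1$. Let $\rho$ be irreducible and boundary-unipotent. If the image of some peripheral element is non-trivial, it has one fixed point and all its other orbits are infinite. A decoration takes at least two values by irreducibility, so it takes infinitely many. If all peripheral images are trivial, the decoration may be chosen freely at one point of each orbit in $I$. The image of $\rho$ in $\PSL(2,\C)$ is not cyclic, so it has at least four elements, and a general point of $\C P^1$ has at least four translates. In both cases $\rho$ is detected by some chart. The union of all charts is open in a Noetherian space, and is therefore the union of finitely many of them.
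\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Apoly}]
Part (i) follows from Proposition~\ref{prop:Large}. A decoration of an irreducible representation takes at least two values. If it takes exactly two, the representation is dihedral, and the action on the two values is a surjection $\pi\to\Z/2\Z$ that kills the peripheral subgroup. The hypothesis of (ii) excludes this, so the components in question are large. For a knot exterior the hypothesis holds, and reducible representations have $l=1$. Part (iii) is proved in Section~\ref{sec:Bundle}.
\end{proof}

\section{Examples}\label{sec:Examples}

\subsection{An irreducible representation outside all charts}
Let $M_0$ be the figure-eight knot exterior, with holonomy $h\colon\pi_1(M_0)\to\PSL(2,\C)$. Let $M=M_0\#(S^1\times S^2)$, so that $\partial M$ is a torus and $\pi=\pi_1(M_0)*\Z$. The group $H=\PSL(2,\C)^2$ acts on $\C^6=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ by the two adjoint representations. Define $\rho\colon\pi\to\SL(6,\C)$ to be $(h,\overline h)$ on $\pi_1(M_0)$, and let the generator of $\Z$ act by $(v,w)\mapsto(iw,iv)$. Then $\rho$ is boundary-unipotent.

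The peripheral subgroup maps to the pairs of translations by $(z,\overline z)$, where $z$ runs through a lattice. Its Zariski closure is therefore a maximal unipotent subgroup $N_H\cong\C^2$ of $H$. In particular the two summands of $\C^6$, which are irreducible under $\pi_1(M_0)$, are not isomorphic. The extra generator exchanges them, so $\rho$ is irreducible.

Take any decoration, and let $F$ be the $3$-dimensional member of the flag at the ideal point fixed by this peripheral subgroup. Then $F$ is $N_H$-invariant. By the Bruhat decomposition, a dense set of elements of $H$ have the form $g=\nu\theta\nu'$, where $\nu,\nu'\in N_H$ and $\theta$ is a pair of counter-diagonal matrices. A counter-diagonal matrix acts on $\mathfrak{sl}_2$ with eigenvalues $1,-1,-1$. So $\theta$ has a $4$-dimensional eigenspace, which must meet $F$ non-trivially. Hence
\begin{equation}
F\cap gF=\nu(F\cap\theta F)\neq0.
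\end{equation}
This is a closed condition, so it holds for all $g\in H$.

A subgroup of index two in $\pi$ maps into $\pm H$, and it has at most two orbits on $I$. Every tetrahedron thus has two vertices $x,y$ in one such orbit, and then $F_x^3\cap F_y^3\neq0$. So $\rho$ is detected by $\overline P_6(M)$, but not by $P_6(\T)$ for any ideal triangulation $\T$.

\subsection{One triangulation is not enough}
Let $M$ be the exterior of the two-component unlink, with meridians $a$ and $b$. For $u\in\C^*$ put
\begin{equation}
\rho_u(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho_u(b)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\end{equation}
Each $\rho_u$ is Zariski dense and boundary-unipotent, and has a unique $B$-decoration. If one ideal triangulation detected them all, its cross-ratios would be regular functions on $\C^*$ omitting $0$ and $1$. Such functions are constant, so the $\rho_u$ would all be conjugate in $\PSL(2,\C)$. This is impossible, since $\tr\rho_u(ab)=2+u$.

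\subsection{The number of charts}
Let $M$ be $(S^1\times S^2)\#(S^1\times S^2)$ with $d\geq1$ open balls removed. Fix a Zariski dense $\rho\colon\pi\to\SL(2,\C)$, and let $Z\subset\Omega$ consist of all its $N$-decorations. Then $\dim Z=2d=d+c$, and the $B$-decorations of $\rho$ form $(\C P^1)^d$. The product of the Ptolemy coordinates of an ideal triangulation is homogeneous of positive degree in each factor, so it is a section of an ample line bundle. Any $d$ such sections have a common zero. Hence $d$ charts never cover $Z$.

\subsection{A factor that no triangulation yields}\label{sec:Bundle}
Let $M$ be the once-punctured torus bundle with
\begin{equation}
\pi=\langle a,b,t\mid tat^{-1}=b,\ tbt^{-1}=a^{-1}b^6\rangle=\langle a,t\mid t^{-1}at^2at^{-1}=a^6\rangle.
\end{equation}
The monodromy has trace $6$, so $M$ is hyperbolic. The peripheral subgroup is generated by $\mu=at$ and $\lambda=aba^{-1}b^{-1}$. Baker and Petersen~\cite{BP} computed the character varieties of a family of bundles including this one, and found the line of characters used below. We give a direct calculation.

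Let $a$ and $t$ be matrices in $\SL(2,\C)$ of trace zero. Then $a^2=t^2=-1$, the relation holds, and $\lambda=(ab)^2=\mu^4$. The trace of $\mu$ is arbitrary, and the representation is irreducible unless this trace is $\pm2$. Hence $l-m^4$ is a factor of the $A$-polynomial.

We claim that only finitely many values of $m^2$ occur among the decorated $\PSL(2,\C)$-representations that have $l^2=m^8$ and whose decoration takes at least three values. It follows that no ideal triangulation yields $l-m^4$, even if solutions of the gluing equations that do not lift to $\SL(2,\C)$ are allowed.

A reducible representation has $l^2=1$, so $m^8=1$. For an irreducible one, choose lifts $a,t\in\SL(2,\C)$. They satisfy $t^{-1}at^2at^{-1}=\epsilon a^6$ with $\epsilon=\pm1$. Put $y=\tr a$, $z=\tr t$ and $w=\tr\mu$. Define $S_k=S_k(y)$ by $S_0=1$, $S_1=y$ and $S_{k+1}=yS_k-S_{k-1}$. The Cayley--Hamilton theorem gives $a^6=S_5a-S_4$ and
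\begin{equation}
t^{-1}at^2at^{-1}=\big((zw-y)(yz-w)-z^3+2z\big)t^{-1}+(zw-y)(a-y)+z^2-1.
\end{equation}
The matrices $1,a,t^{-1}$ are linearly independent, so
\begin{equation}\label{eq:Traces}
zw=y+\epsilon S_5,\qquad z^2=1+\epsilon S_6,\qquad(zw-y)(yz-w)=z^3-2z.
\end{equation}
Let $b=tat^{-1}$ and $s=\tr(a^{-1}b)$. Taking traces in $tbt^{-1}=\epsilon a^{-1}b^6$ gives $\epsilon y=S_5s-S_4y$. For all but finitely many $y$, we therefore have
\begin{equation}
s=\frac{y(\epsilon+S_4)}{S_5},\qquad\tr\lambda=2y^2+s^2-y^2s-2,\qquad w^2=\frac{(y+\epsilon S_5)^2}{1+\epsilon S_6}.
\end{equation}
As $y\to\infty$, these rational functions satisfy $s\to1$, $\tr\lambda\sim y^2$ and $\tr\mu^4=(w^2-2)^2-2\sim y^8$. The equation $l^2=m^8$ implies $\tr\lambda=\pm\tr\mu^4$, so it leaves only finitely many values of $y$.

By~\eqref{eq:Traces}, each value of $y$ allows finitely many values of $z$. If $z\neq0$, then $w$ is determined. If $z=0$, then $yw=0$. So, apart from finitely many values of $w$, we have $y=z=0$ and $w\neq\pm2$. In that case $a$ and $t$ both conjugate $\mu$ to $\mu^{-1}$. The whole group then preserves the pair of fixed points of $\mu$, and a decoration takes only these two values. This proves the claim.

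\end{document}
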